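# A SHORT PROOF OF THE CENTRAL LIMIT LAW FOR RECURRENCES WITH DEGENERATE LIMIT EQUATION

Claude

*Autonomous unpublished manuscript*

Neininger and Rüschendorf proved a central limit theorem, with a rate in the Zolotarev metric, for random recursive sequences whose variance grows like a power of $\ln n$. We give a short, self-contained proof of the full theorem. The sequence is centered but not rescaled. The heat equation bounds the error made in one step of the recurrence, and a maximum principle adds up these errors. The same argument proves their extension to several subproblems, improves their exponent, and removes an $\varepsilon$ from a rate obtained by Kolesnik for the critical beta-splitting tree.

**1. Introduction and earlier work.** The cost of an algorithm that pays a toll $b_n$ and then continues on a subproblem of random size $I_n$ obeys a distributional recurrence

$$
Y_n \stackrel{\mathcal L}{=} Y_{I_n}+b_n,\qquad n\ge n_0. \tag{1}
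$$

So does the depth of a typical node in many random trees. Here $n_0\ge1$, the pair $(I_n,b_n)$ is independent of $(Y_k)_{k\ge0}$, and $I_n\in\{0,\dots,n\}$ with $\mathbb P(I_n=n)<1$. We write $\mu_n=\mathbb EY_n$ and $\sigma_n^2=\operatorname{Var}(Y_n)$.

The contraction method of Rösler (1991) and Rachev and Rüschendorf (1995) standardizes $Y_n$ and passes to the limit in (1). The limit law is then identified from the resulting equation $X\stackrel{\mathcal L}{=}AX+b$; see Neininger and Rüschendorf (2004a). When $\sigma_n^2$ grows like a power of $\ln n$, one typically finds $A=1$ and $b=0$, so that every law is a solution. Unsuccessful search in a random binary search tree is an example: there $I_n$ is uniform on $\{1,\dots,n-1\}$, $b_n=1$ and $\sigma_n^2\sim2\ln n$.

Neininger and Rüschendorf (2004b) showed that, in this degenerate case, sufficiently precise information on $\mu_n$ and $\sigma_n^2$ still forces a normal limit. They substitute normal variables into the rescaled recurrence and split the result according to whether a random variance exceeds the target variance. Taylor expansion then leaves six error terms, which are estimated and fed into an induction with a regularized logarithm. Kolesnik (2025) adapted this proof to the critical beta-splitting tree, shortening the induction for that model and retaining the six-term estimate. Alsmeyer and Marynych (2016) treated absorption times, the case $b_n=1$, by renewal approximation under different hypotheses. We know of no other proof of the general theorem.

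Our proof rests on a single inequality. Let $N$ be standard normal and let $d_n$ be the Zolotarev distance between $Y_n-\mu_n$ and $\sigma_nN$. Then

$$
d_n\le \mathbb E\,d_{I_n}+\mathbb E|b_n-\mu_n+\mu_{I_n}|^3+\mathbb E|\sigma_{I_n}^2-\sigma_n^2|^{3/2}. \tag{2}
$$

A suitable multiple of a power of $\ln n$ satisfies the reverse inequality, and the theorem follows by comparison.

The choice of metric, the substitution of normal variables into the recurrence and the comparison with a power of $\ln n$ are taken from Neininger and Rüschendorf (2004b). The other tools are classical. Replacement by normal variables is due to Lindeberg (1922). The use of solutions of the heat equation as test functions goes back to Kolmogorov and Petrovsky; see Khinchin (1933). Related Gaussian smoothing arguments for martingales appear in Bolthausen (1982), Röllin (2018) and Dedecker, Merlevède and Rio (2022). Lemma 3.2 is a standard comparison of Foster–Lyapunov type. The contribution of this note is the direct derivation of (2), which makes the rescaling, the splitting and the six-term estimate unnecessary.

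Section 2 states the theorem and Section 3 contains the whole proof. Section 4 records two further consequences of the argument, and Section 5 treats recurrences with several subproblems.

**2. The central limit law.** We write $\|\cdot\|_p$ for the $L_p$-norm. The variable $N$ is always standard normal and independent of everything else. The following is Theorem 2.1 of Neininger and Rüschendorf (2004b).

THEOREM 2.1. *Let $(Y_n)_{n\ge0}$ be a solution of* (1) *with $\|Y_n\|_3<\infty$ for every $n$, and suppose that*

$$
\limsup_{n\to\infty}\mathbb E\ln\Big(\frac{I_n\vee1}{n}\Big)<0,\qquad \sup_{n}\Big\|\ln\Big(\frac{I_n\vee1}{n}\Big)\Big\|_3<\infty. \tag{3}
$$

*Let $C>0$ and $\alpha,\kappa,\lambda\in\mathbb R$, with $0\le\lambda<2\alpha$, be such that*

$$
\|b_n-\mu_n+\mu_{I_n}\|_3=O(\ln^\kappa n),\qquad \sigma_n^2=C\ln^{2\alpha}n+O(\ln^\lambda n), \tag{4}
$$

$$
\beta:=\tfrac32\wedge3(\alpha-\kappa)\wedge3(\alpha-\lambda/2)\wedge(\alpha-\kappa+1)>1. \tag{5}
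$$

*Then*

$$
\frac{Y_n-\mu_n}{\sqrt C\ln^\alpha n}\stackrel{\mathcal L}{\longrightarrow}N
\qquad\text{and}\qquad
\zeta_3\Big(\frac{Y_n-\mu_n}{\sigma_n},N\Big)=O\Big(\frac1{\ln^{\beta-1}n}\Big). \tag{6}
$$

Here $\zeta_3$ is the metric of Zolotarev (1976),

$$
\zeta_3(U,W)=\sup_{f\in\mathcal F_3}|\mathbb Ef(U)-\mathbb Ef(W)|,
$$

where $\mathcal F_3$ consists of all $f\in C^2(\mathbb R)$ with $|f''(x)-f''(y)|\le|x-y|$. This class is invariant under translations and under $f\mapsto c^{-3}f(c\,\cdot)$ for $c>0$. Hence, for $Z$ independent of $(U,W)$,

$$
\zeta_3(U+Z,W+Z)\le\zeta_3(U,W),\qquad \zeta_3(cU,cW)=c^3\zeta_3(U,W). \tag{7}
$$

If $U$ and $W$ have the same mean and variance, Taylor's formula at $0$ gives $\zeta_3(U,W)\le(\mathbb E|U|^3+\mathbb E|W|^3)/6$. Finally, $\mathcal F_3$ contains $t^{-3}\cos tx$ and $t^{-3}\sin tx$ for $t>0$. Convergence in $\zeta_3$ therefore gives convergence of characteristic functions, and so convergence in law.

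**3. Proof of the limit law.** The first lemma compares a mixture of normal laws with the normal law of the same mean and variance.

LEMMA 3.1. *Let $T$ and $V\ge0$ be random variables, possibly dependent, with $\mathbb E|T|^3+\mathbb EV^{3/2}<\infty$ and $\mathbb ET=0$. Put $s=\mathbb E(T^2+V)$. Then*

$$
\zeta_3\big(T+\sqrt V N,\sqrt s\,N\big)\le\mathbb E|T|^3+\mathbb E|V-s|^{3/2}.
$$

PROOF. Fix $f\in\mathcal F_3$ and let $u(x,v)=\mathbb Ef(x+\sqrt vN)$ for $v\ge0$. We must bound $|\mathbb Eu(T,V)-u(0,s)|$. Since $f,f',f''$ grow at most polynomially, $u$ is continuous and may be differentiated under the expectation. Gaussian integration by parts gives the heat equation

$$
u_v(x,v)=\tfrac12\mathbb Ef''(x+\sqrt vN)=\tfrac12u_{xx}(x,v),\qquad v>0.
$$

Both variables in the lemma have mean $0$ and variance $s$. Subtracting $a+bx+c(x^2-s)$ from $f$ therefore leaves $\mathbb Eu(T,V)-u(0,s)$ unchanged. It keeps $f$ in $\mathcal F_3$ and subtracts $a+bx+cx^2$ from $u(x,s)$. So we may assume that

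$$
u(0,s)=u_x(0,s)=u_{xx}(0,s)=0.
$$

As $f''$ is $1$-Lipschitz and $\mathbb E|N|\le1$, we then have $|u_{xx}(x,v)|\le|x|+|\sqrt v-\sqrt s|$. Integrate this bound twice in $x$ from $(0,s)$ to $(x,s)$, and use the heat equation from $(x,s)$ to $(x,v)$. This gives

$$
|u(x,v)|\le\tfrac16|x|^3+\tfrac12|v-s|\big(|x|+|\sqrt v-\sqrt s|\big). \tag{8}
$$

Since $|\sqrt v-\sqrt s|\le|v-s|^{1/2}$ and $|x||v-s|\le|x|^3+|v-s|^{3/2}$, the right side is at most $|x|^3+|v-s|^{3/2}$. Put $(x,v)=(T,V)$ and take expectations. $\square$

The second lemma is the maximum principle.

LEMMA 3.2. *Let $p_{nk},d_n,M\ge0$ and $h_n,g_n>0$ be real numbers such that, for all $n\ge n_1\ge1$,*

$$
d_n\le\sum_{k=0}^np_{nk}d_k+Mg_n,\qquad h_n\ge\sum_{k=0}^np_{nk}h_k+g_n.
$$

*Then $d_n=O(h_n)$.*

PROOF. Fix $m$ and let $\rho=\max_{k\le m}d_k/h_k$ be attained at $n$. If $n\ge n_1$, then $\rho h_n=d_n\le\rho(h_n-g_n)+Mg_n$, so $\rho\le M$. Otherwise $\rho\le\max_{k<n_1}d_k/h_k$. Neither bound depends on $m$. $\square$

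PROOF OF THEOREM 2.1. For $k\ge0$ let $L_k=\ln(k\vee1)$ and $d_k=\zeta_3(Y_k-\mu_k,\sigma_kN)<\infty$. Throughout, $n$ is large. Put

$$
T_n=b_n-\mu_n+\mu_{I_n},\qquad D_n=\sigma_{I_n}^2-\sigma_n^2,\qquad \Lambda_n=L_n-L_{I_n}\ge0,\qquad\gamma=3\alpha-\beta.
$$

By (3), $\|\Lambda_n\|_3=O(1)$ and $\mathbb E\Lambda_n\ge\varepsilon$ for some $\varepsilon>0$. By (5),

$$
\gamma\ge3\kappa,\qquad\gamma\ge3\alpha-\tfrac32,\qquad\gamma\ge\tfrac32\lambda\ge0. \tag{9}
$$

We first prove (2). By (1), $Y_n-\mu_n\stackrel{\mathcal L}{=}T_n+(Y_{I_n}-\mu_{I_n})$. Given $(I_n,b_n)$, the first summand is constant and the second has mean $0$ and variance $\sigma_{I_n}^2$. Hence $\mathbb ET_n=0$ and $\mathbb E(T_n^2+\sigma_{I_n}^2)=\sigma_n^2$. The same conditioning and (7) give

$$
\zeta_3(Y_n-\mu_n,\;T_n+\sigma_{I_n}N)\le\mathbb E\,d_{I_n}.
$$

The triangle inequality and Lemma 3.1 now yield (2), that is, $d_n\le\mathbb E\,d_{I_n}+\mathbb E|T_n|^3+\mathbb E|D_n|^{3/2}$.

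Next we estimate the two error terms. Since $\lambda\ge0$, (4) gives $\sigma_k^2=CL_k^{2\alpha}+O(L_n^\lambda)$ uniformly in $0\le k\le n$. We apply the inequality $1-x^{2\alpha}\le(2\alpha\vee1)(1-x)$, valid on $[0,1]$, at $x=L_{I_n}/L_n$. For a constant $c$, this gives

$$
|D_n|\le c\,\big(L_n^{2\alpha-1}\Lambda_n+L_n^\lambda\big). \tag{10}
$$

By (4), (9) and (10), there is a constant $M$ with

$$
d_n-\mathbb E\,d_{I_n}\le O\big(L_n^{3\kappa}+L_n^{3\alpha-3/2}+L_n^{3\lambda/2}\big)\le M\varepsilon L_n^\gamma.
$$

Finally, let $h_k=1+L_k^{\gamma+1}$. Since $L_{I_n}^{\gamma+1}\le L_n^\gamma L_{I_n}$,

$$
h_n-\mathbb E\,h_{I_n}\ge L_n^\gamma\,\mathbb E\Lambda_n\ge\varepsilon L_n^\gamma. \tag{11}
$$

Lemma 3.2, with $p_{nk}=\mathbb P(I_n=k)$ and $g_n=\varepsilon L_n^\gamma$, gives $d_n=O(L_n^{\gamma+1})$. By (7) and $\sigma_n\sim\sqrt CL_n^\alpha$,

$$
\zeta_3\Big(\frac{Y_n-\mu_n}{\sigma_n},N\Big)=\frac{d_n}{\sigma_n^3}=O\big(L_n^{\gamma+1-3\alpha}\big)=O\big(L_n^{1-\beta}\big).
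$$

This tends to $0$ because $\beta>1$, and both assertions in (6) follow. $\square$

**4. Discussion and applications.** The proof used the second condition in (3) only with the $L_{3/2}$-norm. It did not use the fourth entry of the minimum in (5). That entry is redundant, since

$$
\alpha-\kappa+1=\tfrac23\cdot\tfrac32+\tfrac13\cdot3(\alpha-\kappa).
$$

We now give two consequences that go beyond Theorem 2.1.

**A larger exponent.** Estimating the last term of (8) differently improves the theorem.

COROLLARY 4.1. *Put $\theta=1\wedge(2\alpha-\lambda)$. Theorem 2.1 remains true with $\beta$ replaced, in both* (5) *and* (6), *by*

$$
\beta^*=3(\alpha-\kappa)\wedge(\alpha-\kappa+\theta)\wedge2\theta.
$$

PROOF. Use $|\sqrt v-\sqrt s|\le|v-s|/\sqrt s$ in (8). In place of (2) we obtain

$$
d_n\le\mathbb E\,d_{I_n}+\mathbb E|T_n|^3+\|T_n\|_2\|D_n\|_2+\|D_n\|_2^2/\sigma_n.
$$

By (10), $\|D_n\|_2=O(L_n^{2\alpha-\theta})$. The last three terms are therefore $O(L_n^{\eta-1})$, where $\eta=3\alpha+1-\beta^*$. We have $\eta>0$, because $\beta^*\le2\theta\le1+2\alpha$.

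Let $h_k=1+L_k^\eta$. The inequality $1-x^\eta\ge(\eta\wedge1)(1-x)$ on $[0,1]$ gives $h_n-\mathbb E\,h_{I_n}\ge(\eta\wedge1)\varepsilon L_n^{\eta-1}$. By Lemma 3.2, $d_n=O(L_n^\eta)$, and we divide by $\sigma_n^3$ as before. $\square$

We always have $\beta^*\ge\beta$. Indeed, $\beta=3(\alpha-\kappa)\wedge\frac32\theta$, and $\alpha-\kappa+\theta$ is a convex combination of these two numbers. For $\alpha=\frac12$ and $\kappa=0$, Theorem 2.1 requires $\lambda<\frac13$ and gives the rate $(\ln n)^{-(1-3\lambda)/2}$. Corollary 4.1 allows $\lambda<\frac12$ and gives $(\ln n)^{-(1-2\lambda)/2}$.

**Critical beta-splitting.** Let $Y_n$ be the height of a uniformly chosen leaf in the critical beta-splitting tree with $n$ leaves, and set $Y_0=0$. For $n\ge2$, recurrence (1) holds with $b_n=1$ and $\mathbb P(I_n=i)$ proportional to $1/(n-i)$ on $\{1,\dots,n-1\}$. We use the following known expansions, in which $c_1,c_3,A_*>0$:

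$$
\mathbb E\Lambda_n^j\sim\frac{c_j}{\ln n}\quad(j=1,3),\qquad \mu_n=A\ln^2n+B\ln n+O(1),
$$

$$
\sigma_n^2=A_*\ln^3n+B_*\ln^2n+O(\ln n).
$$

The mean and the leading term of the variance are due to Aldous and Pittel (2025). The remaining statements are in Section 3 of Kolesnik (2025). Here the first condition in (3) fails, and Kolesnik obtained the rate $O(\ln^{-1/2+\varepsilon}n)$ for every $\varepsilon>0$. Inequality (2) does not depend on (3), and it removes the $\varepsilon$.

COROLLARY 4.2. *For the height of a random leaf in the critical beta-splitting tree,*

$$
\zeta_3\Big(\frac{Y_n-\mu_n}{\sigma_n},N\Big)=O\Big(\frac1{\sqrt{\ln n}}\Big).
$$

PROOF. The expansions give $|T_n|=O(1+L_n\Lambda_n)$ and $|D_n|=O(L_n+L_n^2\Lambda_n)$. Since $\Lambda_n^{3/2}\le\Lambda_n+\Lambda_n^3$, both error terms in (2) are $O(L_n^2)$. For $h_k=1+L_k^4$ we have $h_n-\mathbb E\,h_{I_n}\ge L_n^3\,\mathbb E\Lambda_n\sim c_1L_n^2$. Lemma 3.2 gives $d_n=O(L_n^4)$, while $\sigma_n^3$ has exact order $L_n^{9/2}$. $\square$

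**5. Extension to several subproblems.** Fix $K\ge1$ and consider

$$
Y_n\stackrel{\mathcal L}{=}\sum_{r=1}^KY^{(r)}_{I_r^{(n)}}+b_n,\qquad n\ge n_0. \tag{12}
$$

The indices $I_r^{(n)}$ lie in $\{0,\dots,n\}$. The sequences $(Y_k^{(r)})_{k\ge0}$ are copies of $(Y_k)_{k\ge0}$, independent of one another and of $(I_1^{(n)},\dots,I_K^{(n)},b_n)$. We now write

$$
T_n=b_n-\mu_n+\sum_{r=1}^K\mu_{I_r^{(n)}}.
$$

The next result is Theorem 5.1 of Neininger and Rüschendorf (2004b), where its proof is sketched. Their additional assumption $\limsup_n\sum_r\mathbb P(I_r^{(n)}=n)<1$ is not needed.

THEOREM 5.1. *Let $(Y_n)_{n\ge0}$ be a solution of* (12) *with $\|Y_n\|_3<\infty$ for every $n$, and suppose that*

$$
\limsup_{n\to\infty}\mathbb E\ln\Big(\frac1n\prod_{r=1}^K(I_r^{(n)}\vee1)\Big)<0,\qquad\sup_n\Big\|\ln\Big(\frac{I_1^{(n)}\vee1}{n}\Big)\Big\|_3<\infty. \tag{13}
$$

*Let $C>0$, $\kappa\in\mathbb R$, $\xi\ge0$ and $0\le\lambda<2\alpha$ be such that*

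$$
\|T_n\|_3=O(\ln^\kappa n),\qquad\sigma_n^2=C\ln^{2\alpha}n+O(\ln^\lambda n),
$$

$$
\|\ln^\alpha(I_r^{(n)}\vee1)\|_3=O(\ln^\xi n),\qquad 2\le r\le K,
$$

$$
\beta:=\tfrac32\wedge3(\alpha-\kappa)\wedge3(\alpha-\xi)\wedge3(\alpha-\lambda/2)\wedge(\alpha-\kappa+1)>1.
$$

*Then* (6) *holds.*

PROOF. Keep $L_k$, $d_k$ and $\gamma=3\alpha-\beta$ as in Section 3. Then (9) holds, and also $\gamma\ge3\xi$. Let $n$ be large, and write $I_r=I_r^{(n)}$ and $V_n=\sum_r\sigma_{I_r}^2$.

Subtract $\mu_n$ from the right side of (12) and condition on $(I_1,\dots,I_K,b_n)$. The result is the constant $T_n$ plus $K$ independent centered variables of total variance $V_n$. Hence $\mathbb ET_n=0$ and $\mathbb E(T_n^2+V_n)=\sigma_n^2$. Replace these $K$ variables, one at a time, by independent centered normal variables with the same variances. By (7) this costs at most $\sum_rd_{I_r}$ in $\zeta_3$, and the resulting law is that of $T_n+\sqrt{V_n}N$. Averaging and applying Lemma 3.1, we obtain

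$$
d_n\le\sum_{r=1}^K\mathbb E\,d_{I_r}+\mathbb E|T_n|^3+\mathbb E|V_n-\sigma_n^2|^{3/2}.
$$

Estimate (10), applied to $I_1$, gives $\mathbb E|\sigma_{I_1}^2-\sigma_n^2|^{3/2}=O(L_n^\gamma)$. For $r\ge2$ we have $\mathbb E\sigma_{I_r}^3=O(1+\mathbb EL_{I_r}^{3\alpha})=O(L_n^{3\xi})$. Both error terms are therefore $O(L_n^\gamma)$.

By (13), $L_n-\sum_r\mathbb EL_{I_r}\ge\varepsilon$ for some $\varepsilon>0$. Take $h_k=\varepsilon/(2K)+L_k^{\gamma+1}$. As in (11), and since $L_n^\gamma\ge1$,

$$
h_n-\sum_{r=1}^K\mathbb E\,h_{I_r}\ge L_n^\gamma\Big(L_n-\sum_{r=1}^K\mathbb EL_{I_r}\Big)-\frac\varepsilon2\ge\frac\varepsilon2L_n^\gamma.
$$

Lemma 3.2, with $p_{nk}=\sum_r\mathbb P(I_r=k)$, gives $d_n=O(L_n^{\gamma+1})$. Dividing by $\sigma_n^3$ proves (6). $\square$
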